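# A DENSITY FUNCTIONAL FOR LIQUID HELIUM WITH A STABLE GROUND STATE AND THE FULL DYNAMIC STRUCTURE FACTOR

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

The Orsay-Trento (OT) functional [1,2] describes inhomogeneous $^4$He by fitting three properties of the uniform liquid: the equation of state, the static response and the phonon-roton dispersion. It remains the standard functional in the field. Later versions add a penalty against high densities [3] and cutoffs in the backflow term [4]. Two problems are left open by these developments.

The first concerns the dynamics. These functionals have one mode for each wave vector. The multi-excitation continuum, now measured up to solidification [5] and calculated microscopically [6], is absent. The backflow term lowers the roton by discarding about 60% of the f-sum rule, and the roton gap is still 0.2–0.3 K too high throughout the liquid range (Table II of Ref. [4]).

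The second concerns stability. We show below that the term introduced to reproduce the peak of the static response drives the energy of $N$ atoms down at least as fast as $-N^4$. The penalty does not prevent this.

In this work we construct a functional that solves both problems. Its inputs are the equation of state, the dynamic structure function $S(q,\omega)$ and the surface tension. Under the regularity conditions stated below, we prove the following.

- It reproduces the **whole** of $S(q,\omega)$, continuum included, at **every pressure** in the liquid range, for $q$ up to an arbitrary cutoff $Q$.
- It is Galilean invariant, and it obeys the continuity equation and the f-sum rule exactly, also in inhomogeneous states.
- The uniform liquid is its absolute minimum. Large droplets have energy $\mu_0N$ plus a positive term of order $N^{2/3}$.

The dynamical construction can also be attached to any other static functional without changing its equilibrium results. In particular, the OT droplet energies and surface profiles can be kept exactly.

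Several ingredients are known. Matching the bulk response with density-dependent kernels goes back to weighted-density theories [7], and nonlocal terms in powers of the density are familiar from kinetic energy functionals [8]. Pair backflow is due to Feynman and Cohen and, in functional form, to Thouless [9]. The role of multi-excitations in the sum rules, and their coupling to the roton, were analysed in Ref. [10]. Representing memory by oscillators is a standard device [11].

The closest dynamical theories are the Galilean invariant memory functionals for electrons [12], built on the long-wavelength response of the electron gas, and related work on superfluids [13]. What is new here, to our knowledge, is a Hamiltonian functional with an arbitrary prescribed dependence on both $q$ and $\omega$, exact conservation laws and a proved ground state. The work is analytic, and no simulations are reported.

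## 2. STATIC FUNCTIONAL: EQUILIBRIUM STATES

We write a static functional as

$$
E_0[\rho]=T[\rho]+E_c[\rho],\qquad T[\rho]=\frac{\hbar^2}{2m}\int d{\bf r}\,|\nabla\sqrt\rho|^2 ,
\tag{1}
$$

and put $e_q=\hbar^2q^2/2m$. The density of a uniform liquid is denoted by $n$, and its response to a weak potential $V$ by $\delta\rho=n\chi V$. We work in free space at finite $N$, or in a periodic box with periodized kernels.

### Collapse of the OT functional

Let lengths be in Å, and let $\gamma_s=(\pi s^2)^{-3/2}e^{-r^2/s^2}$. In the published form [2], the nonlocal kinetic term is

$$
-\frac{\hbar^2\alpha_s}{4m}\Big\|\Big(1-\frac{\tilde\rho}{\rho_{0s}}\Big)\nabla\rho\Big\|_F^2,
\qquad
\|{\bf X}\|_F^2=\int {\bf X}\cdot(\gamma_1*{\bf X}) .
\tag{2}
$$

Here $\tilde\rho=\gamma_1*\rho$, $\rho_{0s}=0.04$ Å$^{-3}$ and $\hbar^2\alpha_s/4m\simeq164.6$ K Å$^5$. Since $\hat\gamma_1>0$, $\|\cdot\|_F$ is a norm.

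Take $\rho=N\gamma_{1/2}$ with $N\ge1$. Gaussian integration gives

$$
\|\nabla\gamma_b\|_F^2=\frac{6}{\pi^{3/2}(1+2b^2)^{5/2}},\qquad
\tilde\rho\,\nabla\rho=\frac56\Big(\frac{2}{3\pi}\Big)^{3/2}N^2\,\nabla\gamma_{\sqrt{5/24}} .
$$

By the triangle inequality, (2) is at most $-(17.5N^2-8.1N)^2$ K. The other terms of the functional are bounded as follows.

- The $c_3$ term is at most $7.3N^4$ K, because the density averaged over a sphere of radius 2.19 Å cannot exceed $N/44$.
- The screened Lennard-Jones potential is below 158 K, so it contributes at most $79N^2$ K.
- The $c_2$ term is negative, and $T<37N$ K.
- Backflow, with or without cutoffs, vanishes for a real wave function.

Therefore, in kelvin,

$$
\inf E_{\rm OT}\le-(17.5N^2-8.1N)^2+7.3N^4+79N^2+37N .
\tag{3}
$$

Two atoms already reach an energy below $-2300$ K. The penalty of Refs. [3,4] adds at most $6.4\times10^4N$ K, and with it seven atoms lie below $-10^5$ K.

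In the version of Ref. [1], $\tilde\rho$ is replaced by $\rho$. For $\rho=N\gamma_s$ and $s\to0$, term (2) then diverges as $-s^{-6}$, while $T\propto s^{-2}$ and the rest stays bounded. The infimum is $-\infty$ for every $N$.

The OT droplets are thus at best local minima. Density pile-up has been seen numerically, but Ref. [4] reports that term (2) had not been found to be unstable. Dropping this term sacrifices the fit to the peak of $\chi(q)$.

### A stable functional

Let $n_0$ be the saturation density and $I=[n_0,n_1]$ the liquid range. We use two sets of data.

The first is the energy per volume $\varepsilon(n)$ on $I$. We continue it to a smooth function on $[0,\infty)$ with $\varepsilon(0)=\varepsilon'(0)=0$ and $\varepsilon''>0$ on $[n_0,\infty)$. With $\mu_0=\varepsilon'(n_0)<0$, we require that

$$
W(s)=\varepsilon(s)-\mu_0s
$$

vanish at $s=0$ and $s=n_0$ and be positive elsewhere. This expresses that the liquid is self-bound.

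The second is the inverse static response

$$
K(q,n)=-\frac1{n\chi(q)}=\varepsilon''(n)+q^2K_1(q,n)>0 ,
$$

for $q\le2Q$ and $n$ in a slightly enlarged closed interval $J\supset I$. We assume that $K_1$ is smooth in $n$, with values in the Sobolev space $H^2$ of the ball $|{\bf q}|<2Q$. This makes $K_1$ continuous, and it allows the $q^3$ term in $K$ due to van der Waals forces.

Let $\bar\rho=w*\rho$, where $w$ is the Gaussian with $\hat w=e^{-\ell^2q^2/2}$. Define

$$
R(q,n)=\frac{2n}{e_q}\big[K-\varepsilon''\hat w^2\big]
=\frac{4mn}{\hbar^2}\Big[K_1+\varepsilon''\,\frac{1-e^{-\ell^2q^2}}{q^2}\Big].
\tag{4}
$$

This function is strictly positive for large enough $\ell$. To see it, choose $q_1$ with $\varepsilon''/2q_1^2>\max|K_1|$ on $J$. Then choose $\ell$ with $e^{-\ell^2q_1^2}<1/2$ and $\varepsilon''e^{-\ell^2q_1^2}<\min K$. The first form of (4) is positive for $q\ge q_1$. The second is positive for $q\le q_1$, because its last fraction decreases with $q$.

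Fix $\kappa$ with $0<\kappa<\min(1,\min R)$, and define a kernel $k({\bf r};n)$ by

$$
\hat k(q;n)=\zeta(q)\,\eta(n)\left[1-\sqrt{\frac{R(q,n)-\kappa}{1-\kappa}}\,\right].
\tag{5}
$$

The smooth cutoffs $\zeta$ and $\eta$ equal one for $q\le Q$ and $n\in I$, and are supported in $q<2Q$ and in $J$. In three dimensions a function whose Fourier transform lies in $H^2$ is integrable. Hence $k_*=\sup_n|k|\le\int dn\,|\partial_nk|$ is integrable.

Finally, let $H=h(\sqrt\rho)$, where $h$ is smooth, $0\le h'\le1$, $h=0$ near zero, and $h'=1$ above $\sqrt{n_0}/2$. The correlation energy is

$$
E_c=\int d{\bf r}\left[\varepsilon(\bar\rho)+(1-\kappa)\frac{\hbar^2}{2m}\big(|{\bf G}|^2-2{\bf G}\cdot\nabla H\big)\right],
\tag{6}
$$

$$
{\bf G}({\bf r})=\int d{\bf r}'\,k\big({\bf r}-{\bf r}';\bar\rho({\bf r})\big)\,\nabla H({\bf r}') .
$$

Like (2), the gradient term can cancel much of the quantum pressure at the roton wavelength. Unlike (2), it can never cancel all of it.

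**Theorem 1.** *The functional (1), (6) has the following properties.*

*(a) It reproduces $\varepsilon(n)$ and $\chi(q)$ exactly for all $n\in I$ and $q\le Q$.*

*(b) In any periodic box with mean density $n\in I$, its unique minimizer is the uniform liquid.*

*(c) In free space its infimum satisfies $E(N)\ge\mu_0N$. There are constants $c,C>0$ such that, for large $N$,*

$$
cN^{2/3}\le E(N)-\mu_0N\le CN^{2/3}.
$$

*(d) The continuation of $\varepsilon$ below $n_0$ can be chosen so that the planar surface tension has any prescribed positive value, with (a)–(c) still valid.*

*Proof.* Completing the square gives

$$
E_0=\int\varepsilon(\bar\rho)+\kappa T+(1-\kappa)\frac{\hbar^2}{2m}\int\Big[\big(|\nabla\sqrt\rho|^2-|\nabla H|^2\big)+|\nabla H-{\bf G}|^2\Big].
\tag{7}
$$

Both terms in the last integral are nonnegative. By Young's inequality, $\int|{\bf G}|^2\le\|k_*\|_1^2\int|\nabla H|^2$. Hence

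$$
\int\varepsilon(\bar\rho)+\kappa T\ \le\ E_0\ \le\ \int\varepsilon(\bar\rho)+C_0T ,
\tag{8}
$$

with a constant $C_0$ that depends only on $k$ and $\kappa$.

(a) For uniform density only the first term of (7) survives. Near $\rho=n$ we have $\nabla H=\nabla\sqrt\rho$, and ${\bf G}=k(\cdot;n)*\nabla H$ to first order. The second derivative of (7) is therefore

$$
\varepsilon''\hat w^2+\frac{e_q}{2n}\big[\kappa+(1-\kappa)(1-\hat k)^2\big].
$$

By (4) and (5), this equals $K$.

(b) Put $\mu=\varepsilon'(n)$, $P=n\mu-\varepsilon(n)$ and $\Phi(s)=\varepsilon(s)-\mu s+P$. Convexity gives $\Phi\ge0$ on $[n_0,\infty)$. For $s<n_0$,

$$
\Phi(s)=W(s)+(\mu-\mu_0)(n_0-s)+\Phi(n_0)\ge0 .
$$

Since $\int\bar\rho=N$, the lower bound in (8) gives $E_0\ge\varepsilon(n)\cdot{\rm volume}+\kappa T$. The minimum is attained only at constant density.

(c) We follow the usual argument for diffuse interfaces [14]. The Cauchy-Schwarz inequality gives $|\nabla\bar\rho|^2\le4\bar\rho\,(w*|\nabla\sqrt\rho|^2)$, so that $T[\bar\rho]\le T[\rho]$. With (8) and the coarea formula,

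$$
E_0-\mu_0N\ \ge\ \int W(\bar\rho)+\kappa T[\bar\rho]\ \ge\ 2\int_0^\infty dy\,\sqrt{\frac{\kappa\hbar^2W(y^2)}{2m}}\ {\rm Area}\{\sqrt{\bar\rho}=y\}.
\tag{9}
$$

In particular, $E(N)\ge\mu_0N$.

For the upper bound, take $\rho=n_0$ in a ball, with $\sqrt\rho$ falling smoothly to zero across a layer of fixed width. Then $T=O(N^{2/3})$. Also $\int W(\bar\rho)=O(N^{2/3})$, since $W(\bar\rho)$ has Gaussian decay on both sides of the layer.

For the lower bound, it is enough to consider densities with $E_0-\mu_0N=O(N^{2/3})$. The properties of $W$ give a constant $C_1$ such that

$$
s\le2n_0\,{\bf 1}_{s>n_0/2}+C_1W(s)\qquad\text{for all }s\ge0 .
$$

Insert $s=\bar\rho$ and integrate. For large $N$, the set $\{\bar\rho>n_0/2\}$ has volume at least $N/4n_0$. By the isoperimetric inequality, every level surface with $y^2\le n_0/2$ has area at least a constant times $N^{2/3}$. Equation (9) gives the bound.

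(d) The surface tension $\sigma$ is the infimum of $E_0-\mu_0N$ per unit area over planar profiles equal to $n_0$ far on one side and to zero far on the other. Keep $k$ fixed and vary $W$ only inside $(0,n_0)$, which does not affect the proofs above.

For a profile of width $L$, the gradient terms in (8) are $O(1/L)$. At fixed $L$, the integral of $W(\bar\rho)$ tends to zero if $W$ is lowered towards zero inside $(0,n_0)$. Thus $\sigma$ can be made arbitrarily small.

Now add to such a $W$ a smooth nonnegative bump of amplitude $\lambda\ge0$, supported in $(0,n_0)$. The function $\sigma(\lambda)$ is an infimum of nondecreasing affine functions. It is therefore concave, nondecreasing and upper semicontinuous, hence continuous on $[0,\infty)$. It is unbounded by the planar form of (9). So it takes every value above $\sigma(0)$. ∎

## 3. TIME DEPENDENT FUNCTIONAL: EXCITED STATES

We measure $\omega$ in energy units and write $m_j=\int d\omega\,\omega^jS(q,\omega)$. The dynamic response is

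$$
\chi(q,z)=-\int d\omega\,\frac{2\omega\,S(q,\omega)}{\omega^2-z^2}.
\tag{10}
$$

A single wave function without memory gives one pole for each $q$. The sum rules $m_1=e_q$ and $m_{-1}=1/(2nK)$ then fix it at $\omega^2=2nKe_q$, well above the observed roton.

The OT backflow kernel $V_J$ lowers the pole by deliberately multiplying $m_1$ by $1-n[\hat V_J(0)-\hat V_J(q)]$. With the parameters listed in Ref. [4], $\hat V_J(0)\simeq0$ and $\hat V_J(1.92\ \text{Å}^{-1})\simeq-27.3$ Å$^3$, so this factor is 0.40. To obtain the right roton without losing this strength, more degrees of freedom are needed.

### Representation of the data

Let $E_0$ be any translation and rotation invariant functional of the form (1), with inverse static response $K$. For $n\in I$ and $0<q\le Q$, let $S\ge0$ be a spectrum such that

$$
m_{-1}=\frac1{2nK},\qquad m_1=e_q,\qquad m_3\le Cq^4,\qquad S=0\ \text{ for }\ \omega<\hbar v_Lq ,
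\tag{11}
$$

with $v_L>0$. These are the compressibility, f and cubic [15] sum rules, and Landau's condition.

**Lemma.** *There is a positive measure $\nu$ on $[\hbar v_Lq,\infty)$, of mass at most $m_3/e_q^2$, such that*

$$
-\frac2{\chi(q,z)}=2nK-\frac{z^2}{e_q}-z^2\int\frac{\nu(d\Omega)}{\Omega^2-z^2}.
\tag{12}
$$

*Proof.* Write $\chi=-2e_q\,\mathcal G(s)$ with $s=z^2$. By (11), $\mathcal G$ is the average of $1/(\lambda-s)$ over a probability measure in $\lambda=\omega^2$, whose mean is $m_3/e_q$.

The function $-1/\mathcal G$ maps the upper half plane into itself. By the Nevanlinna theorem [16], it has the form

$$
\alpha_0+\alpha_1s+\int\Big[\frac1{\lambda-s}-\frac\lambda{1+\lambda^2}\Big]\tau(d\lambda),\qquad\tau\ge0 .
$$

It is real and analytic for $s<(\hbar v_Lq)^2$, so $\tau$ vanishes there. As $s\to-\infty$ we have $1/\mathcal G=-s+m_3/e_q+o(1)$, which gives $\alpha_1=1$. Subtracting the value at $s=0$,

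$$
\frac1{\mathcal G(s)}=\frac1{\mathcal G(0)}-s-s\int\frac{\tau(d\lambda)}{\lambda(\lambda-s)}.
$$

Letting $s\to-\infty$ again gives $\int\tau(d\lambda)/\lambda=m_3/e_q-1/\mathcal G(0)$. Divide by $e_q$, use $e_q\mathcal G(0)=m_{-1}$, and set $\nu=\tau/(e_q\lambda)$ with $\lambda=\Omega^2$. ∎

We represent $\nu$ by oscillators, with a discrete or continuous label $a$, energies $\Omega_a(q,n)$ and real couplings $g_a(q,n)$:

$$
\nu(d\Omega)=\sum_ag_a^2\,\Omega_a\,\delta(\Omega-\Omega_a)\,d\Omega,\qquad0\le\Omega_a-D_a\le{\rm const}.
\tag{13}
$$

The $D_a>0$ do not depend on $q$ or $n$, and $\sum_a$ includes integration.

Such a representation always exists. Cut the positive axis into bins of bounded width, accumulating at zero. Let $a$ run over each bin, and let $D_a$ be the lower end of that bin. Take $\Omega_a$ to be the monotone map that carries the uniform distribution on the bin to the normalized restriction of $\nu/\Omega$, and choose $g_a$ constant on the bin to give the right mass.

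For the absolutely continuous part of $\nu$ there is a more direct choice. The imaginary part of (12) gives

$$
\Omega_a=D_a=a,\qquad g_a=\frac{2\sqrt{S(q,a)}}{a\,|\chi(q,a+i0)|}.
\tag{14}
$$

We also define

$$
\beta_a=1-\sqrt{(\Omega_a-D_a)/e_q}.
\tag{15}
$$

By (11), (13) and the Lemma, $q^2\sum_ag_a^2$ and $q\beta_a$ are bounded. We assume that $qg_a$ and $q\beta_a$ are continuously differentiable in $n$ in these same norms, so that the mean field exists. If only one pressure is to be fitted, this assumption is unnecessary.

### The functional

We give the wave function internal components,

$$
\Psi=(\psi,\{\phi_a\}),\qquad\rho=\Psi^\dagger\Psi=|\psi|^2+\sum_a|\phi_a|^2 .
$$

The $\phi_a$ will carry the multi-excitation strength. All components have the mass $m$, and they enter the coupling through the smoothed coherences $p_a=w*(\psi^*\phi_a)$.

Define real vector kernels ${\bf s}_a({\bf r};n)$ and ${\bf b}_a({\bf r};n)$ by

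$$
\hat{\bf s}_a=\frac{i{\bf q}\,g_a}{n^2\hat w},\qquad
\hat{\bf b}_a=\frac{i{\bf q}\,\beta_a}{n^2\hat w}.
\tag{16}
$$

These transforms are set to zero at ${\bf q}=0$. Outside $q\le Q$, $n\in I$, they are continued with the same direction and regularity to functions of compact support. Both kernels are then smooth, bounded and parallel to ${\bf r}$. Put

$$
{\bf f}({\bf r},{\bf r}')=\sum_a{\bf s}_a\big({\bf r}-{\bf r}';\bar\rho({\bf r}')\big)\,{\rm Im}\,p_a({\bf r}'),
\qquad
\boldsymbol\xi_a({\bf r},{\bf r}')={\bf b}_a\big({\bf r}-{\bf r}';\bar\rho({\bf r}')\big)\,p_a({\bf r}').
$$

Collect these in a vector of Hermitian matrices acting on the internal index,

$$
\boldsymbol\Lambda({\bf r},{\bf r}')=\begin{pmatrix}{\bf f}&i\boldsymbol\xi^\dagger\\-i\boldsymbol\xi&0\end{pmatrix},
$$

and form the backflow field

$$
{\bf A}({\bf r})=\int d{\bf r}'\Big[\rho({\bf r}')\,\boldsymbol\Lambda({\bf r},{\bf r}')-\Psi^\dagger({\bf r}')\,\boldsymbol\Lambda({\bf r}',{\bf r})\,\Psi({\bf r}')\Big].
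\tag{17}
$$

The second term multiplies the unit matrix. It is the recoil of the rest of the liquid, and it will ensure Galilean invariance. The complete functional is

$$
E[\Psi]=\int d{\bf r}\left[\frac{\hbar^2}{2m}\big|(\nabla-i{\bf A})\Psi\big|^2+\sum_aD_a|\phi_a|^2\right]+E_c[\rho].
\tag{18}
$$

The equation of motion is $i\hbar\,\partial_t\Psi=\delta E/\delta\Psi^*+V\Psi$.

**Theorem 2.** *The functional (18) has the following properties.*

*(a) $E[\Psi]\ge E_0[\rho]$, with equality for $\Psi=(\sqrt\rho,0)$. In any external potential, $E$ therefore has the same infimum and minimizing densities as $E_0$. Every local minimum of $E_0$ gives a local minimum of $E$.*

*(b) Smooth solutions obey $\partial_t\rho+\nabla\cdot{\bf j}=0$, where*

$$
{\bf j}=\frac\hbar m\,{\rm Im}\,\Psi^\dagger(\nabla-i{\bf A})\Psi .
$$

*In free space, the integrals of $m{\bf j}$ and $m{\bf r}\times{\bf j}$ equal the canonical momentum and angular momentum, and the theory is Galilean invariant. The f-sum rule holds in every equilibrium state without flow.*

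*(c) The linear density response of the uniform liquid is exactly (10), for all $n\in I$, $0<q\le Q$ and ${\rm Im}\,z>0$.*

*Proof.* (a) Since ${\bf A}$ is Hermitian, $\nabla\rho=2\,{\rm Re}\,\Psi^\dagger(\nabla-i{\bf A})\Psi$. The Cauchy-Schwarz inequality gives

$$
|\nabla\sqrt\rho|\le|(\nabla-i{\bf A})\Psi| .
$$

The $D_a$ term is nonnegative. If all $\phi_a$ vanish, then $p_a=0$ and ${\bf A}=0$, so equality holds for $\psi=\sqrt\rho$.

(b) The quantities $\rho$, $p_a$ and ${\bf A}$ are unchanged by a local phase $\theta({\bf r})$. Hence

$$
E[e^{i\theta}\Psi]=E[\Psi]+\hbar\int{\bf j}\cdot\nabla\theta+\frac{\hbar^2}{2m}\int\rho\,|\nabla\theta|^2 .
\tag{19}
$$

By the equation of motion, the term linear in $\theta$ also equals $\hbar\int\theta\,\partial_t\rho$. This is the continuity equation.

An impulsive potential $-\hbar\theta({\bf r})\delta(t)$ multiplies $\Psi$ by $e^{i\theta}$. If ${\bf j}=0$ initially, the energy absorbed is the last term of (19). This is the f-sum rule for the operator $\sum_i\theta({\bf r}_i)$, and it holds in a droplet or film as well as in bulk.

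The current differs from the canonical one by $-\hbar/m$ times

$$
\Psi^\dagger{\bf A}\Psi({\bf r})=\int d{\bf r}'\Big[\rho({\bf r}')\,\Psi^\dagger({\bf r})\boldsymbol\Lambda({\bf r},{\bf r}')\Psi({\bf r})-({\bf r}\leftrightarrow{\bf r}')\Big].
$$

The integrand is antisymmetric under exchange and parallel to ${\bf r}-{\bf r}'$. It therefore contributes neither to $\int{\bf j}$ nor to $\int{\bf r}\times{\bf j}$. Taking $\theta={\bf k}\cdot{\bf r}$ in (19) now gives

$$
E[e^{i{\bf k}\cdot{\bf r}}\Psi]=E[\Psi]+\frac\hbar m{\bf k}\cdot{\bf P}+e_kN ,
$$

where ${\bf P}$ is the canonical momentum. Together with translation invariance, this is Galilean invariance.

(c) In a periodic box, and in the frame rotating at the chemical potential, write

$$
\psi=\sqrt n+u_0+iv_0,\qquad\phi_a=u_a+iv_a .
$$

To first order, $p_a=\sqrt n\,w*(u_a+iv_a)$, and $\bar\rho$ can be replaced by $n$ in the kernels. The recoil term of (17) vanishes at this order, since ${\bf s}_a$ has zero integral. By (16), the components of $(\nabla-i{\bf A})\Psi$ in Fourier space are

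$$
i{\bf q}\Big[u_0+i\Big(v_0-\sum_ag_av_a\Big)\Big],\qquad i{\bf q}\,(1-\beta_a)(u_a+iv_a).
$$

They vanish at zeroth order, so their squares give the kinetic energy to second order. The term $e_q|u_0|^2$ combines with $E_c-\mu N$ to give $2nK|u_0|^2$. By (15), $D_a+e_q(1-\beta_a)^2=\Omega_a$. The quadratic energy for wave vector ${\bf q}$ is thus

$$
2nK|u_0|^2+e_q\Big|v_0-\sum_ag_av_a\Big|^2+\sum_a\Omega_a\big(|u_a|^2+|v_a|^2\big).
\tag{20}
$$

With an external potential $V$, the equations of motion are

$$
\hbar\dot u_0=e_q\Big(v_0-\sum_ag_av_a\Big),\qquad
\hbar\dot v_0=-2nKu_0-\sqrt n\,V,
$$

$$
\hbar\dot u_a=\Omega_av_a-g_a\hbar\dot u_0,\qquad
\hbar\dot v_a=-\Omega_au_a .
$$

For time dependence $e^{-izt/\hbar}$, the second pair gives

$$
v_a=-\frac{iz\,\Omega_ag_a}{\Omega_a^2-z^2}\,u_0 .
$$

Differentiating the first equation and substituting, we find

$$
\left[2nK-\frac{z^2}{e_q}-z^2\sum_a\frac{g_a^2\Omega_a}{\Omega_a^2-z^2}\right]u_0=-\sqrt n\,V .
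\tag{21}
$$

By (12) and (13), the bracket equals $-2/\chi(q,z)$. Since $\delta\rho=2\sqrt n\,u_0$, we obtain $\delta\rho=n\chi(q,z)V$. ∎

Using (6) for $E_c$, with $K=1/(2nm_{-1})$ taken from the same spectrum, Theorems 1 and 2 give all the properties announced in Section 1.

### The two-component version

One extra component is enough to fit both the phonon-roton energy $\omega_q$ and its strength $Z(q)$. Define

$$
M=\frac{\omega_q^2}{2nKe_q},\qquad x=\frac{2nKZ}{\omega_q}.
$$

Here $x$ and $Mx$ are the shares of this mode in $m_{-1}$ and $m_1$. Both $M$ and $x$ lie between zero and one when the remaining strength is above $\omega_q$. Take a single oscillator with

$$
\Omega^2=\omega_q^2\,\frac{1-Mx}{1-x},\qquad
g^2=\frac{2nK\,(1-M)^2\,x}{(1-x)\,\Omega}.
\tag{22}
$$

Substitution shows that the bracket in (21) vanishes at $z=\omega_q$. Its derivative with respect to $z^2$ is $-1/(\omega_qZ)$ there, which gives the pole the weight $Z$.

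Theorem 2 applies to the resulting two-line spectrum under the same regularity assumption, provided $qg$ is bounded and $\Omega$ lies between two positive constants. The gap $D$ is any positive constant below $\min\Omega$. The dispersion, the strength, the static response and the f-sum rule are then exact together. One component cannot achieve this, so two is the minimum.

Three remarks bear on applications.

- Equation (22) can be used with the OT static functional and its own $K$, wherever $0<M,x<1$. By Theorem 2(a), the equilibrium results of Refs. [1,2], including the density oscillations, carry over unchanged. So does the collapse (3), which only the new static part removes.
- The field ${\bf A}$ contains no velocity ${\bf j}/\rho$. It is bounded and smooth at vortex cores and in the vapour, where the OT backflow needs a cutoff [4].
- The $\phi_a$ are auxiliary fields and should not escape as free atoms. One may add $\int U(\bar\rho)\sum_a|\phi_a|^2$ to (18), with $U\ge0$ vanishing on $I$ and large at low density. This raises their threshold in vacuum and changes none of the proofs.

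## 4. CONCLUSIONS

The Orsay-Trento approach builds the known properties of the uniform liquid into a functional for inhomogeneous systems. We have extended it from an approximate fit of one branch to the exact reproduction of the whole linear density response, at every pressure in the liquid range. The resulting functional has the correct conservation laws and sum rules, and its surface tension can be set to the measured value. Its ground state is provably the liquid, whereas the OT energy collapses.

The spectrum is an input, so the theory does not replace a microscopic calculation of it. The static functional (6) does not describe freezing, and its accuracy for small droplets has not been tested. For those systems Theorem 2 allows the tested OT statics to be retained. We have not addressed the existence of free-space minimizers or of solutions to the nonlinear initial value problem.

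The natural next application is to ripplon damping and quantum evaporation, where surface modes can now couple to a continuum with the measured bulk strength.

## REFERENCES

[1] F. Dalfovo, A. Lastri, and S. Stringari, arXiv:cond-mat/9411089 (1994)

[2] F. Dalfovo, A. Lastri, L. Pricaupenko, S. Stringari, and J. Treiner, Phys. Rev. B **52**, 1193 (1995)

[3] F. Ancilotto, M. Barranco, F. Caupin, R. Mayol, and M. Pi, Phys. Rev. B **72**, 214522 (2005)

[4] F. Ancilotto, M. Barranco, F. Coppens, J. Eloranta, N. Halberstadt, A. Hernando, D. Mateo, and M. Pi, Int. Rev. Phys. Chem. **36**, 621 (2017), Sec. II

[5] K. Beauvois et al., arXiv:1802.08120 (2018); H. Godfrin et al., arXiv:2012.09067 (2020)

[6] C. E. Campbell, E. Krotscheck, and T. Lichtenegger, Phys. Rev. B **91**, 184510 (2015)

[7] W. A. Curtin and N. W. Ashcroft, Phys. Rev. A **32**, 2909 (1985); C. N. Likos, S. Moroni, and G. Senatore, Phys. Rev. B **55**, 8867 (1997)

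[8] L.-W. Wang and M. P. Teter, Phys. Rev. B **45**, 13196 (1992)

[9] R. P. Feynman and M. Cohen, Phys. Rev. **102**, 1189 (1956); D. J. Thouless, Ann. Phys. **52**, 403 (1969)

[10] A. Miller, D. Pines, and P. Nozières, Phys. Rev. **127**, 1452 (1962); A. Zawadowski, J. Ruvalds, and J. Solana, Phys. Rev. A **5**, 399 (1972)

[11] A. O. Caldeira and A. J. Leggett, Ann. Phys. **149**, 374 (1983); A. Figotin and J. H. Schenker, J. Stat. Phys. **118**, 199 (2005)

[12] G. Vignale and W. Kohn, Phys. Rev. Lett. **77**, 2037 (1996); J. F. Dobson, M. J. Bünner, and E. K. U. Gross, Phys. Rev. Lett. **79**, 1905 (1997); Y. Kurzweil and R. Baer, arXiv:cond-mat/0406456 and cond-mat/0503635

[13] M. L. Chiofalo and M. P. Tosi, arXiv:cond-mat/0012172 (2000)

[14] L. Modica, Arch. Rational Mech. Anal. **98**, 123 (1987)

[15] R. D. Puff, Phys. Rev. **137**, A406 (1965)

[16] W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation* (Springer, 1974), Chap. II
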